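\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}

\title[Random polynomials with roots in a half-plane]{Asymptotic results on random polynomials with roots in a half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

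\begin{document}

\begin{abstract}
A real polynomial is Hurwitz stable if all its roots have negative real part. Let $p_n$ be the probability of this event for a polynomial of degree $n$ with independent standard normal coefficients. Gasull asked for the asymptotic expansion of $p_n$ and whether $p_n$ is strictly decreasing. We answer both questions. We prove that $p_{n+1}\le p_n/2$ and that $p_n$ has an expansion to all orders, which starts with
\[
p_n=2^{-1/6}\pi^{1/4}e^{1/8+3\zeta'(-1)}\,\frac{(\pi n)^{n/4}}{2^{n(n+1)/2}}\Big(1-\frac{13}{32n}+O(n^{-2})\Big).
\]
We also give asymptotic formul\ae{} for the probability of exactly $k$ roots in the right half-plane, for each fixed $k$, and for the volume of the stable polynomials in the unit cube, which had been bounded by Nemirovskii and Polyak. The proofs rest on the volume of the Schur--Cohn region, its parametrization by reflection coefficients, and a limit theorem for power sums of roots.
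\end{abstract}

\maketitle

\section{Introduction}

Since the work of Routh and Hurwitz in the nineteenth century it has been known how to decide from the coefficients whether all solutions of
\[
a_nu^{(n)}+\cdots+a_1u'+a_0u=0\qquad(a_k\in\R,\ a_n\ne0)
\]
tend to zero (see Gantmacher~\cite[Chapter~XV]{Gan}). This happens if and only if all roots of $P(z)=a_0+a_1z+\cdots+a_nz^n$ have negative real part, and $P$ is then called (\emph{Hurwitz}) \emph{stable}. The present paper deals with the size of the cone
\[
\cH_n:=\{(a_0,\ldots,a_n)\in\R^{n+1}\;:\;a_n>0\hbox{ and }P\hbox{ is stable}\}.
\]
All coordinates of a vector in $\cH_n$ are positive.

For the unit disk in place of the half-plane the corresponding set is the \emph{Schur--Cohn region} $\cE_n$. It consists of all $\bc=(c_1,\ldots,c_n)\in\R^n$ such that the roots of $w^n+c_1w^{n-1}+\cdots+c_n$ lie in the open unit disk. Its volume was found by Fam~\cite{Fam} and can be written as
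\begin{equation}\label{eq:fam}
v_n=\prod_{k=1}^n\int_{-1}^1(1-\alpha^2)^{\lfloor (k-1)/2\rfloor}\,d\alpha .
\end{equation}
Much less is known about $\cH_n$. Being unbounded, it has to be measured with a probability distribution on the coefficients. Motivated by control theory, Nemirovskii and Polyak~\cite{NP} took the uniform distribution on $[0,1]$ and proved that
\begin{equation}\label{eq:NP}
V_n:=\operatorname{vol}\big(\cH_n\cap[0,1]^{n+1}\big)\le \frac1{\lfloor (n+1)/2\rfloor!}.
\end{equation}
More recently, Cima, Gasull, and Ma\~nosa~\cite{CGM} argued that independent standard normal coefficients are the natural choice. They studied the \emph{stability index}, which is the number of roots in the left half-plane. In this model let $p_{n,k}$ be the probability that exactly $k$ roots have positive real part, and put $p_n:=p_{n,0}$. It is shown in \cite{CGM} that
\[
p_1=\tfrac12,\qquad p_2=\tfrac14,\qquad p_3=\tfrac1{16},\qquad p_n\le2^{-n},
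\]
and simulations reported there give $p_4\approx0.00925$ and $p_5\approx0.00071$. Gasull included the following question in his list of open problems.

\begin{problem}[{see \cite[Section~5]{Gas}}]\label{prob}
Determine the asymptotic expansion of $p_n$ for $n\to\infty$, and decide whether the sequence $(p_n)$ is strictly decreasing.
\end{problem}

We solve this problem in Theorem~\ref{thm:gauss}. We also determine $p_{n,k}$ for fixed $k$ (Theorem~\ref{thm:index}) and $V_n$ (Theorem~\ref{thm:cube}) up to a factor $1+o(1)$. Large deviation principles for the roots of random polynomials (see \cite{ZZ,But,GZ}) concern events of this kind, but they do not see factors of size $e^{o(n^2)}$. The analogous question for difference equations, which is also studied in~\cite{CGM}, is not treated here.

Our proofs start from the classical Cayley transform, which turns $\cH_n$ into a cone over $\cE_n$. The probabilities then become expected values, over a uniformly distributed point of $\cE_n$, of the $(n+1)$-st power of the reciprocal of a norm. To evaluate them we use the independence of the reflection coefficients of such a point (see \cite{Fam,Jon}). We also need a Gaussian limit law for the power sums of its roots, which we prove by integration by parts in the manner of Johansson~\cite{Joh}.

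Section~\ref{sec:exp} treats exponentially distributed coefficients, for which there is a closed formula. Section~\ref{sec:prep} collects auxiliary results on the Schur--Cohn region. In Section~\ref{sec:gauss} we solve Problem~\ref{prob}, and Section~\ref{sec:index} is concerned with the stability index. In Section~\ref{sec:cube} we compute the asymptotics of $V_n$ and show how the tails of the coefficients affect the result.

\section{The exponential case}\label{sec:exp}

We begin with the one case that needs no asymptotic analysis. It introduces the change of variables on which all later sections depend, and it explains the factor $2^{-n(n+1)/2}$.

\begin{theorem}\label{thm:exp}
If $a_0,\ldots,a_n$ are independent with density $e^{-t}$ on $(0,\infty)$, then $P$ is stable with probability $n!\,v_n\,2^{-n(n+1)/2}$.
\end{theorem}

For a real polynomial $Q$ of degree at most $n$ set
\[
(\cC_nQ)(z):=\Big(\frac{1+z}2\Big)^nQ\Big(\frac{1-z}{1+z}\Big).
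\]
For $\bc\in\cE_n$ write $F_\bc(x)=1+c_1x+\cdots+c_nx^n=\prod_{i}(1-w_ix)$, so that $|w_i|<1$. Let $b(\bc)=(b_0,\ldots,b_n)$ be the coefficient vector of
\begin{equation}\label{eq:b}
(\cC_nF_\bc)(z)=\prod_{i=1}^n\Big(\frac{1-w_i}2+\frac{1+w_i}2\,z\Big).
\end{equation}

\begin{lemma}\label{lem:cayley}
We have $|\det\cC_n|=2^{-n(n+1)/2}$. For $\bc\in\cE_n$ the entries of $b(\bc)$ are positive and have sum $1$. For measurable $g\ge0$,
\[
\int_{\cH_n}g(a)\,da=2^{-n(n+1)/2}\int_{\cE_n}\int_0^\infty g\big(t\,b(\bc)\big)\,t^n\,dt\,d\bc .
\]
\end{lemma}

\begin{proof}
The linear map $\cC_n$ is the $n$-th symmetric power of a $2\times2$ matrix with determinant $-1/2$, which gives its determinant. The map $z\mapsto(1-z)/(1+z)$ sends the closed right half-plane, including $\infty$, onto the closed unit disk. Hence $\cC_nQ$ is stable of degree $n$ if and only if $Q$ has no root in the closed unit disk. Since $Q(0)=(\cC_nQ)(1)$, the cone $\cH_n$ is the image of the set of all $tF_\bc$ with $t>0$ and $\bc\in\cE_n$. The Jacobian of $(t,\bc)\mapsto tF_\bc$ is $t^n$.
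\end{proof}

Theorem~\ref{thm:exp} is the case $g(a)=e^{-a_0-\cdots-a_n}$, because then $g(tb(\bc))=e^{-t}$. The instance $n=4$ is treated by a direct computation in Klich~\cite[Proposition~5.3]{Kli}.

\begin{remark}
The transformation preserves the number of real roots, so the theorem can be refined by this number. For instance, Kirschenhofer and Thuswaldner~\cite[Section~2]{KT} showed that the polynomials without real roots form a subset of $\cE_{2s}$ of volume $2^{s(4s-1)}s!^{-2}\big/\prod_{j<2s}\binom{2j+1}j$. Thus for $n=2s$ the polynomial $P$ of Theorem~\ref{thm:exp} is stable and has no real root with probability $2^{2s(s-1)}\binom{2s}s\big/\prod_{j<2s}\binom{2j+1}j$.
\end{remark}

\section{Preparations for the Gaussian case}\label{sec:prep}

From now on $C$ and $c$ denote positive constants that do not depend on $n$ and may change from line to line, and $n$ is large. For random variables, $X_n=O_*(r_n)$ means that $X_n/r_n$ is bounded in $L^q$ for every $q<\infty$.

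Put $F_0=1$, $F_k^*(x)=x^kF_k(1/x)$, and
\begin{equation}\label{eq:rec}
F_k=F_{k-1}+\alpha_kxF_{k-1}^*,\qquad\hbox{so that}\qquad F_k^*=xF_{k-1}^*+\alpha_kF_{k-1}.
\end{equation}
By the Schur--Cohn criterion, the map from the \emph{reflection coefficients} $(\alpha_1,\ldots,\alpha_n)\in(-1,1)^n$ to the coefficients of $F_n$ is a bijection onto $\cE_n$, and $c_n=\alpha_n$. The $k$-th step has Jacobian
\begin{equation}\label{eq:jac}
\det(I+\alpha_kJ)=(1+\alpha_k)^{\lfloor k/2\rfloor}(1-\alpha_k)^{\lfloor (k-1)/2\rfloor},
\end{equation}
where $J$ reverses the order of $k-1$ coordinates. We let $\alpha_1,\alpha_2,\ldots$ be independent, with densities proportional to \eqref{eq:jac}. Then $F_n$ is uniformly distributed on $\cE_n$ for each $n$ (see \cite{Fam,Jon}). The density of $\alpha_k$ is $O(\sqrt k)$, the variable $\sqrt k\,\alpha_k$ is asymptotically standard normal, and
\begin{equation}\label{eq:mom}
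\alpha_k=O_*(k^{-1/2}),\qquad \E\alpha_k=\frac{1+(-1)^k}{2k}+O(k^{-2}),\qquad \E\alpha_k^2=\frac1k+O(k^{-2}).
\end{equation}

Let $s_j(n)=\sum_iw_i^j$ be the power sums of the roots of $F_n^*$, and set
\[
L_n(x):=\log F_n(x)=-\sum_{j\ge1}\frac{s_j(n)}jx^j,\qquad B_n:=\frac{F_n^*}{F_n}.
\]
We have $|B_n|\le1$ on the closed unit disk, and \eqref{eq:rec} gives
\begin{equation}\label{eq:LB}
L_n=L_{n-1}+\log(1+\alpha_nxB_{n-1}),\qquad B_n=\frac{\alpha_n+xB_{n-1}}{1+\alpha_nxB_{n-1}}.
\end{equation}
For $j<n$ the $j$-th Taylor coefficient of $B_n$ is therefore a polynomial in $\alpha_n,\ldots,\alpha_{n-j}$. This polynomial has no constant term and does not depend on $n$. Fix $\rho=0.99$ and define
\[
M_n:=\max_{|x|\le\rho}|L_n(x)|,\qquad D_n:=\max_{|x|\le\rho}|B_n(x)|.
\]

\begin{lemma}\label{lem:M}
We have $D_n=O_*(n^{-1/2})$, and $\sup_n\E e^{\lambda M_n}<\infty$ for every $\lambda>0$.
\end{lemma}

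\begin{proof}
Let $\rho<r<1$ and $|x|\le r$. By \eqref{eq:LB} we have $|B_k(x)|\le|\alpha_k|+r|B_{k-1}(x)|$. Hence $|B_k(x)|\le\sum_{i=0}^kr^{k-i}|\alpha_i|$ with $\alpha_0:=1$, and the first assertion follows.

Put $y_k=xB_{k-1}(x)$ and fix $\mu\in\mathbb C$. Since
\[
\exp\big(\re(\mu\log(1+\alpha_ky_k))\big)\le1+\alpha_k\re(\mu y_k)+C\alpha_k^2|y_k|^2,
\]
the conditional expectation of the left hand side, given $\alpha_1,\ldots,\alpha_{k-1}$, is at most $\exp(C|y_k|/k)$. Thus $\E\exp\big(\re(\mu L_n(x))-C\sum_{k\le n}|y_k|/k\big)\le1$. The Cauchy--Schwarz inequality yields
\[
\Big(\E e^{\re(\mu L_n(x))/2}\Big)^2\le\E\exp\Big(C\sum_{k\le n}\frac{|y_k|}k\Big)\le\prod_{i\ge0}\E\exp\Big(\frac{C|\alpha_i|}{i+1}\Big).
\]
The product converges because its factors are $1+O(i^{-3/2})$. Taking $\mu$ real and purely imaginary, of both signs, we see that $\E e^{\lambda|L_n(x)|}$ is bounded uniformly in $n$ and $|x|\le r$. By Cauchy's formula, $M_n$ is at most a constant times the mean of $|L_n|$ on the circle $|x|=r$. Jensen's inequality completes the proof.
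\end{proof}

Cauchy's estimates give $|s_j(n)|\le j2^jM_n$. For real $x$ we will also use the bounds
\begin{alignat}{2}
|F_n(ix)|^2&\ge\exp(-CM_nx^2)&\qquad&(|x|\le\tfrac14),\label{eq:inner}\\
(1+x^2)^{-n/2}|F_n(ix)|&\le\exp(M_n-cn)&&(\tfrac14\le|x|\le1).\label{eq:outer}
\end{alignat}
The first holds because $\re L_n(ix)$ contains only even powers of $x$. For the second, the maximum principle applied to $F_n^*$ gives $|F_n|\le\rho^{-n}e^{M_n}$ on the unit disk, and $(16/17)^{1/2}<\rho$.

The next lemma is an analogue of the theorem of Diaconis and Shahshahani~\cite{DS} on traces of random orthogonal matrices.

\begin{lemma}\label{lem:clt}
For each $m$ the vector $(s_1(n),\ldots,s_m(n))$ converges in distribution to a vector of independent centered normal variables with variances $1,2,\ldots,m$.
\end{lemma}

\begin{proof}
Fix $k\le m$ and move each root $w_i$ with velocity $V(w_i)$, where $V(w)=w^{1-k}-w^{1+k}$. This defines a smooth real vector field $\mathcal X$ on $\{\bc\in\R^n:c_n\ne0\}$. As $V$ is tangent to the unit circle, the local flow of $\mathcal X$ preserves $\cE_n$. Hence
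\begin{equation}\label{eq:ibp}
\E\,(\mathcal XG+G\operatorname{div}\mathcal X)=0
\end{equation}
for every smooth $G$ that vanishes near $c_n=0$.

We use the power sums $s_j$ for all $j\in\Z$, with $s_0=n$. Then $\mathcal Xs_j=j(s_{j-k}-s_{j+k})$ and $\mathcal Xc_n=c_n(s_{-k}-s_k)$. The Jacobian of the map from roots to coefficients is the Vandermonde determinant. Therefore
\[
\operatorname{div}\mathcal X=\sum_iV'(w_i)+\sum_{i<j}\frac{V(w_i)-V(w_j)}{w_i-w_j}=-ns_k+\Pi(s_{\pm1},\ldots,s_{\pm k}),
\]
where the polynomial $\Pi$ does not depend on $n$.

Choose $G=g\cdot\chi(\sqrt n\,c_n)$ with $g=\exp(i\sum_{j\le m}t_js_j)$. Here $0\le\chi\le1$ is smooth, vanishes on $[-\delta,\delta]$, and equals $1$ outside $[-2\delta,2\delta]$. For $j>0$ the sum $s_{-j}$ is a polynomial in the quotients $c_{n-l}/c_n$ with $l\le j$. Since $F_n^*=F_nB_n$, we have $|c_{n-l}|\le2^le^{M_n}D_n$. By Lemma~\ref{lem:M}, every fixed $s_j$ with $j\ne0$ is thus $O_*(1)$ on the event $\sqrt n|c_n|\ge\delta$. Dividing \eqref{eq:ibp} by $n$ we obtain
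\[
\E\big[(ikt_k-s_k)\,g\,\chi(\sqrt n\,c_n)\big]=O(1/n).
\]
The event $\sqrt n|c_n|\le2\delta$ has probability $O(\delta)$, and $s_k=O_*(1)$. Letting $n\to\infty$ and then $\delta\to0$ gives $\E[(ikt_k-s_k)g]\to0$. So the characteristic function $\varphi$ of any subsequential limit satisfies $\partial\varphi/\partial t_k=-kt_k\varphi$ for all $k\le m$.
\end{proof}

To obtain expansions to all orders we need the following notions.

\begin{definition}
A sequence is \emph{regular} if it has an asymptotic expansion $\sum_{j\ge0}(\gamma_j+(-1)^n\gamma_j')n^{-j}$. For a monomial $\fm_n=\alpha_n^{e_0}\alpha_{n-1}^{e_1}\cdots\alpha_{n-r}^{e_r}$ with fixed exponents, the \emph{weight} is $\wt\fm=\sum_i\lceil e_i/2\rceil$. By $\mathcal G$ we denote the space of functions $e^{-s_2/4}\,\Pi(s_1,s_2,\ldots)$ with $\Pi$ a polynomial. For $g\in\mathcal G$ we set $u_n(g)=\E g(s(n))$.
\end{definition}

\begin{lemma}\label{lem:reg}
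For $g\in\mathcal G$, $\tau\in\{0,1\}$, and each monomial $\fm_n$, the sequence
\[
n^{\wt\fm}\,\E\big[g(s(n))\,\fm_n\,e^{-\tau n\alpha_n^2/2}\big]
\]
is regular. Moreover,
\begin{equation}\label{eq:u}
\E e^{-s_2(n)/4}=e^{1/16}\Big(1-\frac1{8n}+O(n^{-2})\Big).
\end{equation}
\end{lemma}

\begin{proof}
The density of $\alpha_n$ is proportional to $(1-\alpha^2)^{(n-1)/2}$ for odd $n$ and to $(1+\alpha)(1-\alpha^2)^{(n-2)/2}$ for even $n$. Laplace's method shows that $n^{\lceil e/2\rceil}\E[\alpha_n^ee^{-\tau n\alpha_n^2/2}]$ is regular for each $e\ge0$.

We claim that for every $N$ there is a finite sum with
\begin{equation}\label{eq:red}
\E\big[g(s(n))\,\fm_n\,e^{-\tau n\alpha_n^2/2}\big]=\sum_ir_i(n)\,u_{n-t_i}(g_i)+O(n^{-N}),
\end{equation}
where $g_i\in\mathcal G$, the $t_i\ge0$ are fixed, and $n^{\wt\fm}r_i(n)$ is regular. By \eqref{eq:LB}, the increment $s_j(n)-s_j(n-1)$ is a fixed polynomial in $\alpha_n,\ldots,\alpha_{n-j}$. Each of its monomials contains $\alpha_n$ and at least one other variable. Expand $g(s(n))$ around $s(n-1)$ by Taylor's formula. By Lemma~\ref{lem:M}, \eqref{eq:mom}, and H\"older's inequality, the remainder of order $N$ contributes $O(n^{-N})$, and so does every term of degree at least $2N$ in the $\alpha_i$. In each remaining term $\alpha_n$ is independent of all other factors, and we integrate it out.

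Now repeat this step with $n-1$ in place of $n$ for each term that still contains some $\alpha_i$. We discard a term as soon as its degree, counting the variables already integrated, reaches $2N$. Each step either raises this degree or merely integrates out the variable of highest index, so the procedure terminates. Exponents never decrease, and hence neither does the weight. This proves \eqref{eq:red}.

All nonconstant terms of the first Taylor expansion have weight at least $2$. Thus the same procedure gives
\[
u_n(g)-u_{n-1}(g)=\sum_ir_i(n)\,u_{n-t_i}(g_i)+O(n^{-N-2})
\]
with $n^2r_i(n)$ regular. The sequences $u_n(g)$ are bounded by Lemma~\ref{lem:M}. Suppose that all of them have expansions with error $O(n^{-N})$. Then their differences have expansions that start with $n^{-2}$ and have error $O(n^{-N-2})$. Summing from $n$ to infinity gives expansions of all $u_n(g)$ with error $O(n^{-N-1})$. By induction each $u_n(g)$ is regular, and \eqref{eq:red} yields the first assertion.

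Finally, let $u_n=\E e^{-s_2(n)/4}$. Lemmas~\ref{lem:M} and~\ref{lem:clt} give $u_n\to e^{1/16}$. From \eqref{eq:LB} we get
\[
s_2(n)-s_2(n-1)=-2\alpha_n\alpha_{n-2}(1-\alpha_{n-1}^2)+\alpha_n^2\alpha_{n-1}^2 .
\]
The terms of weight $2$ in the expansion of $e^{-(s_2(n)-s_2(n-1))/4}$ are
\[
\tfrac12\alpha_n\alpha_{n-2}+\tfrac18\alpha_n^2\alpha_{n-2}^2-\tfrac14\alpha_n^2\alpha_{n-1}^2 .
\]
Multiplying one of them by a monomial from an increment at time $n-1$ or $n-2$ raises its weight. By \eqref{eq:mom} we conclude that $u_n-u_{n-1}=e^{1/16}\big(\frac18+\frac{(-1)^n}4\big)n^{-2}+O(n^{-3})$. Summation gives \eqref{eq:u}.
\end{proof}

\section{The asymptotic expansion in the Gaussian case}\label{sec:gauss}

We can now state and prove the solution of Problem~\ref{prob}.

\begin{theorem}\label{thm:gauss}
We have $p_{n+1}\le p_n/2$ for all $n\ge1$. Moreover, there are constants $\gamma_j,\gamma_j'$ such that, for every $N\ge2$,
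\[
p_n=C_0\,\frac{(\pi n)^{n/4}}{2^{n(n+1)/2}}\bigg(1-\frac{13}{32n}+\sum_{j=2}^{N-1}\frac{\gamma_j+(-1)^n\gamma_j'}{n^j}+O(n^{-N})\bigg),
\]
where $C_0=2^{-1/6}\pi^{1/4}e^{1/8+3\zeta'(-1)}=0.8182\ldots$
\end{theorem}

The proof gives a finite procedure for computing each $\gamma_j$ and $\gamma_j'$. The first two terms give $0.0090$ for $n=4$ and $0.00072$ for $n=5$, close to the simulations in \cite{CGM}.

Let
\[
\omega_n=\int_\R\frac{dx}{(1+x^2)^{n+1}}=\frac{\sqrt\pi\,\Gamma(n+\frac12)}{n!},\qquad d\nu_n(x)=\frac{dx}{\omega_n(1+x^2)^{n+1}}.
\]
The even moments of the probability measure $\nu_n$ are $\mu_j=\prod_{l=1}^j\frac{2l-1}{2n-2l+1}$ for $j\le n$. For real polynomials of degree at most $n$ put $\|Q\|^2=\int|Q(ix)|^2d\nu_n(x)$. With $x=\tan(\theta/2)$ we have
\begin{equation}\label{eq:circle}
(\cC_nQ)(e^{i\theta})=e^{in\theta/2}(1+x^2)^{-n/2}Q(-ix).
\end{equation}
By Parseval's identity the squares of the coefficients of $\cC_nQ$ add up to $\omega_n\|Q\|^2/\pi$. Integrating the Gaussian density over $t$ in Lemma~\ref{lem:cayley}, and taking both $\cH_n$ and $-\cH_n$ into account, we obtain
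\begin{equation}\label{eq:exact}
p_n=\Lambda_nv_n\,\E S^{-(n+1)/2},\qquad S:=\|F_n\|^2,\qquad\Lambda_n:=\frac{\Gamma(\frac{n+1}2)}{2^{n(n+1)/2}\,\omega_n^{(n+1)/2}}.
\end{equation}
The main step is the following lemma.

\begin{lemma}\label{lem:S}
The sequence $\E S^{-(n+1)/2}$ is regular, and
\[
\E S^{-(n+1)/2}=\frac{e^{1/16}}{\sqrt2}\Big(1-\frac{11+4(-1)^n}{32n}+O(n^{-2})\Big).
\]
\end{lemma}

\begin{proof}
The interval $[-\frac14,\frac14]$ has $\nu_n$-measure $1-O(e^{-cn})$, and $\mu_1=O(1/n)$. Jensen's inequality on this interval and \eqref{eq:inner} give
\begin{equation}\label{eq:jensen}
S\ge\exp\big(-C(1+M_n)/n\big).
\end{equation}
Hence $S^{-(n+1)/2}$ and $S^{-1}$ are $O_*(1)$.

Substituting $1/x$ for $x$ in the range $|x|>1$ we find
\[
S=\int_{-1}^1|F_n(ix)|^2\big(1+|B_n(ix)|^2\big)\,d\nu_n(x).
\]
The range $|x|\ge\frac14$ contributes $O_*(e^{-cn})$ by \eqref{eq:outer}. On the rest we use Taylor's formula, and for every $N$ we get
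\begin{equation}\label{eq:Sexp}
S=\sum_{j<N}\mu_j(f_j+f_j^*)+O_*(n^{-N}).
\end{equation}
Here $f_j$ and $f_j^*$ are the coefficients of $x^{2j}$ in $F_n(ix)F_n(-ix)$ and $F_n^*(ix)F_n^*(-ix)$, respectively. Write $s_j=s_j(n)$. Each $f_j$ is a polynomial in the $s_l$. Since $F_n^*=F_nB_n$, each $f_j^*$ is a sum of such polynomials multiplied by monomials $\fm_n$ of degree at least $2$. In particular,
\[
f_0=1,\quad f_1=s_2,\quad f_2=\frac{s_2^2-s_4}2,\quad f_0^*=\alpha_n^2,\quad f_1^*=\alpha_n^2s_2+\alpha_{n-1}^2-2\alpha_n\alpha_{n-2}+O_*(n^{-2}).
\]

Call a random sequence \emph{admissible} if, for every $N$, it equals $O_*(n^{-N})$ plus a finite sum of terms $n^l\,\Pi(s)\,\fm_n$, where $\Pi$ is a polynomial and $l\le\frac12\deg\fm$ is an integer. Admissible sequences are $O_*(1)$ and are closed under sums and products. Put $A=n\alpha_n^2$ and $Y=e^{-s_2/4-A/2}$. By Lemma~\ref{lem:reg}, $\E[YX]$ is regular for every admissible $X$.

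Equation \eqref{eq:Sexp} says that $S=1+(s_2/2+A)/n+W/n^2$, where $W$ is admissible and
\[
W=\frac{s_2}4+\frac38(s_2^2-s_4)+\frac{As_2}2+\frac{n\alpha_{n-1}^2}2-n\alpha_n\alpha_{n-2}+O_*(n^{-1}).
\]
The Taylor polynomial of $\log S$ of order $N$ at $1$ has error at most $|S-1|^{N+1}\max(1,S^{-1})$. Therefore $S^{-(n+1)/2}=Ye^{Z/n}$, where $Z$ is admissible and
\[
Z=-\frac12\Big(\frac{3s_2}4+\frac{s_2^2}4-\frac{3s_4}8+A-\frac{A^2}2+\frac{n\alpha_{n-1}^2}2-n\alpha_n\alpha_{n-2}\Big)+O_*(n^{-1}).
\]
Furthermore,
\[
\bigg|S^{-(n+1)/2}-Y\sum_{j<N}\frac{Z^j}{j!\,n^j}\bigg|\le\frac{|Z|^N}{n^N}\big(Y+S^{-(n+1)/2}\big)=O_*(n^{-N}).
\]
This proves regularity, and it shows that $\E S^{-(n+1)/2}=\E Y+\E[YZ]/n+O(n^{-2})$.

As in the proof of Lemma~\ref{lem:reg}, replacing $s_2(n)$ by $s_2(n-1)$ changes $\E Y$ by $O(n^{-2})$. Laplace's method gives
\[
\E e^{-A/2}=2^{-1/2}\Big(1+\frac{3-2(-1)^n}{16n}+O(n^{-2})\Big).
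\]
Together with \eqref{eq:u} this yields
\[
\E Y=2^{-1/2}e^{1/16}\Big(1+\frac{1-2(-1)^n}{16n}+O(n^{-2})\Big).
\]
Since $s_j(n)-s_j(n-3)\to0$ in probability, Lemma~\ref{lem:clt} shows that $s_2$, $s_4$, $\sqrt n\alpha_n$, $\sqrt n\alpha_{n-1}$, and $\sqrt n\alpha_{n-2}$ are asymptotically independent and normal. Weighting by $Y$ changes the limit law of $s_2$ to $N(-\frac12,2)$ and that of $\sqrt n\alpha_n$ to $N(0,\frac12)$, and it leaves the others unchanged. Hence
\[
\frac{\E[YZ]}{\E Y}\longrightarrow-\frac12\Big(-\frac38+\frac9{16}+\frac12-\frac38+\frac12\Big)=-\frac{13}{32}.
\]
By regularity the error in this limit is $O(1/n)$. Adding the two corrections proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
In terms of the Barnes function $G$, formula \eqref{eq:fam} reads
\[
v_{2m}=\pi^m\Big(\frac{G(m+1)G(\frac32)}{G(m+\frac32)}\Big)^2,\qquad v_{2m+1}=v_{2m}\frac{\sqrt\pi\,\Gamma(m+1)}{\Gamma(m+\frac32)},
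\]
and $G(\frac32)^2=2^{1/12}\pi^{1/2}e^{3\zeta'(-1)}$. The Stirling series for $\Gamma$ and $G$ give
\begin{equation}\label{eq:vn}
v_n=2^{-1/6}e^{3\zeta'(-1)}n^{-1/4}\Big(\frac{2\pi e}n\Big)^{n/2}\Big(1+\frac{3(-1)^n-1}{24n}+\cdots\Big)
\end{equation}
as well as
\[
\Gamma\Big(\frac{n+1}2\Big)=\sqrt{2\pi}\Big(\frac n{2e}\Big)^{n/2}\Big(1-\frac1{12n}+\cdots\Big),\qquad
\omega_n^{-(n+1)/2}=e^{1/16}\Big(\frac n\pi\Big)^{(n+1)/4}\Big(1+\frac1{16n}+\cdots\Big).
\]
The three final factors are regular sequences. Inserting these formul\ae{} and Lemma~\ref{lem:S} in \eqref{eq:exact} gives the expansion. The terms $(-1)^n/n$ cancel, and $-\frac1{24}-\frac1{12}+\frac1{16}-\frac{11}{32}=-\frac{13}{32}$.

For the monotonicity let $a\in\cH_{n+1}$ and $a_{-1}=0$. For $0\le k\le n$ put
\[
a_k'=\begin{cases}a_k&\hbox{if }k\equiv n\pmod 2,\\ a_k-a_{k-1}a_{n+1}/a_n&\hbox{otherwise}.\end{cases}
\]
This is one step of Routh's algorithm, so $a'\in\cH_n$ (see \cite[Chapter~XV]{Gan}). In particular $0<a_k'\le a_k$. For fixed $a_{n+1}$ and fixed $a_k$ with $k\equiv n\pmod2$, the map $a\mapsto(a',a_{n+1})$ is a translation. Hence it is injective and preserves volume. The normal density $\phi$ decreases on $(0,\infty)$, and therefore
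\[
p_{n+1}=2\int_{\cH_{n+1}}\prod_{k=0}^{n+1}\phi(a_k)\,da\le2\int_{\cH_n}\prod_{k=0}^n\phi(a_k')\,da'\int_0^\infty\phi(t)\,dt=\frac{p_n}2.\qedhere
\]
\end{proof}

\section{The stability index in the Gaussian case}\label{sec:index}

We turn to polynomials with a fixed number of roots in the right half-plane.

\begin{theorem}\label{thm:index}
For each fixed $k\ge1$ we have, as $n\to\infty$,
\[
\frac{p_{n,k}}{p_n}=(1+o(1))\,e^{k(3-k)/8}\prod_{j=1}^k\Big(\frac{2n}j\Big)^{(n+1)/2-j}.
\]
\end{theorem}

\begin{proof}
Put $N=n-k$. Up to a null set, the polynomials in question are $\cC_n(tRF_\bc)$, where $t\in\R$, $\bc\in\cE_N$, and $R=\prod_{i\le k}(x-x_i)$ has its coefficient vector in $\cE_k$. The Jacobian of $(tR,\bc)\mapsto tRF_\bc$ is a Sylvester determinant with absolute value $|t|^N\prod_iF_\bc(x_i)$. As in \eqref{eq:exact} we obtain
\begin{equation}\label{eq:pnk}
p_{n,k}=\Lambda_nv_N\,\E\int_{\cE_k}T^{-(n+1)/2}\prod_{i=1}^kF_N(x_i)\,dR,
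\end{equation}
where, with $R^*(x)=x^kR(1/x)$,
\begin{equation}\label{eq:T}
T=\|RF_N\|^2=\int_{-1}^1|F_N(ix)|^2\Big(|R(ix)|^2+|R^*(ix)B_N(ix)|^2\Big)d\nu_n(x).
\end{equation}

Let $H_j$ be the monic orthogonal polynomials for the norm $\|\cdot\|$, and let $h_j=\|H_j\|^2$. They are Gegenbauer polynomials with parameter $-n-\frac12$, whose three-term recurrence gives
\begin{equation}\label{eq:h}
\frac{h_j}{h_{j-1}}=\frac{j(2n+2-j)}{(2n+1-2j)(2n+3-2j)}=\frac j{2n}\Big(1+\frac{3j-2}{2n}+O(n^{-2})\Big).
\end{equation}
Set $\sigma_j=\sqrt{h_k/(nh_j)}$, which has order $n^{-(k-j+1)/2}$. We introduce variables $\xi\in\R^k$ and $\eta\in\R^{k+1}$ by
\[
R=H_k+\sum_{j<k}\sigma_j\xi_jH_j,\qquad\alpha_{N-j}=\sigma_j\eta_j\quad(0\le j\le k).
\]
Thus $\|R\|^2=h_k(1+|\xi|^2/n)$. The remaining randomness is that of $F_{N-k-1}$. Write $M$, $D$, and $s_2$ for the quantities attached to this polynomial. By \eqref{eq:LB} we have $M_N\le M+C$.

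\emph{The limit of the integrand.} Fix $\xi$ and $\eta$. Below, $o(1)$ denotes a term that tends to $0$ in probability. We have $x_i\to0$, so $\prod_iF_N(x_i)=1+o(1)$. By \eqref{eq:outer} we may restrict \eqref{eq:T} to $|x|\le\frac14$, where $|F_N(ix)|^2=1+(s_2+o(1))x^2+O(e^{CM}x^4)$. The recurrence also gives
\[
\frac1{h_k}\int x^2|H_k(ix)|^2d\nu_n=\frac{h_{k+1}}{h_k}+\frac{h_k}{h_{k-1}}\sim\frac{2k+1}{2n}.
\]
So the first summand in \eqref{eq:T} contributes $h_k\big(1+(|\xi|^2+(k+\frac12)s_2+o(1))/n\big)$.

Iterating \eqref{eq:LB} we get $B_N(x)=\sum_{j\le k}(1+o(1))\alpha_{N-j}x^j+O(D|x|^{k+1})$, and $D=o(1)$. Now expand $\sum_j\eta_jx^j/\sqrt{h_j}$ in the orthonormal basis $H_j/\sqrt{h_j}$. The coordinate vector tends to $U\eta$, where $U$ is a triangular matrix with unit diagonal and $(U\eta)_k=\eta_k$. Hence the second summand in \eqref{eq:T} contributes $h_k(|U\eta|^2+o(1))/n$. Altogether,
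\begin{equation}\label{eq:Tlim}
(T/h_k)^{-(n+1)/2}=\exp\Big(-\frac{2k+1}4s_2-\frac{|\xi|^2+|U\eta|^2}2+o(1)\Big).
\end{equation}
The joint density of $\alpha_N,\ldots,\alpha_{N-k}$ at this point is asymptotic to $(n/2\pi)^{(k+1)/2}e^{-\eta_k^2/2}$, and it is $O(n^{(k+1)/2})$ everywhere.

\emph{A majorant.} Now let $R\in\cE_k$ and $\alpha_N,\ldots,\alpha_{N-k}$ be arbitrary. Rescale $x$ by $\sqrt n$ and use the equivalence of norms on polynomials of degree at most $k$. This shows that the probability measure $|R(ix)|^2d\nu_n/\|R\|^2$ has second moment $O(1/n)$ and gives mass $1-O(e^{-cn})$ to $[-\frac14,\frac14]$, uniformly in $R$. For $|x|\le n^{-1/2}$ we have $|R^*(ix)|\ge\frac12$. Arguing as for \eqref{eq:jensen} we obtain
\[
T\ge e^{-C(1+M)/n}\Big(\|R\|^2+\frac14\int_{|x|\le n^{-1/2}}|B_N(ix)|^2d\nu_n\Big).
\]
The Taylor coefficients $\beta_j$ of $B_N$ satisfy $|\beta_j|\le1$. So the last integral is at least $c\sum_{j\le k}\beta_j^2n^{-j}-Cn^{-k-1}$. By \eqref{eq:LB}, the polynomial $\beta_j-\alpha_{N-j}$ vanishes when $\alpha_N=\cdots=\alpha_{N-j+1}=0$. Induction on $j$ then gives $|\alpha_{N-j}|\le C\sum_{i\le j}|\beta_i|$. Thus the integral is at least $(c|\eta|^2-C)h_k/n$, and
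\begin{equation}\label{eq:major}
(T/h_k)^{-(n+1)/2}\le Ce^{CM}\Big(1+\frac{c(|\xi|^2+|\eta|^2)}n\Big)^{-n/2}.
\end{equation}
The last factor decreases with $n$ and is integrable over $\R^{2k+1}$ for $n>2k+1$.

If all $|x_i|\le\frac12$, then $\prod_iF_N(x_i)\le Ce^{kM}$, and \eqref{eq:major} provides an integrable majorant. If some $|x_i|>\frac12$, then some coefficient of $R-x^k$ has absolute value at least $c$, so that $\|R\|^2\ge cnh_k$. In this case $(T/h_k)^{-(n+1)/2}\le Ce^{CM}(cn)^{-(n+1)/2}$, while $\prod_iF_N(x_i)\le2^{kn}$. This part of \eqref{eq:pnk} is therefore negligible.

\emph{Evaluation.} By Lemmas~\ref{lem:M} and~\ref{lem:clt} and dominated convergence we may insert \eqref{eq:Tlim} in \eqref{eq:pnk}. We have
\[
\E e^{-(2k+1)s_2/4}\to e^{(2k+1)^2/16},\qquad
\int e^{-(|\xi|^2+|U\eta|^2+\eta_k^2)/2}\,d\xi\,d\eta=\frac{(2\pi)^{k+1/2}}{\sqrt2}.
\]
The Jacobian of our substitution is $\sigma_k\prod_{j<k}\sigma_j^2=n^{-k-1/2}\prod_{j<k}h_k/h_j$. Moreover, $v_N(2\pi/n)^{k/2}\sim v_n$ by \eqref{eq:fam}. Consequently
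\[
p_{n,k}\sim\Lambda_nv_n\,\frac{e^{(2k+1)^2/16}}{\sqrt2}\,h_k^{-(n+1)/2}\prod_{j<k}\frac{h_k}{h_j}
\sim p_n\,e^{k(k+1)/4}\prod_{j=1}^k\Big(\frac{h_{j-1}}{h_j}\Big)^{(n+1)/2-j}.
\]
By \eqref{eq:h} the last product is asymptotic to $e^{-k(3k-1)/8}\prod_j(2n/j)^{(n+1)/2-j}$, and the theorem follows.
\end{proof}

\section{The uniform case and general tails}\label{sec:cube}

Finally we replace the bound \eqref{eq:NP} by an asymptotic formula. Here even the leading constant depends on the parity of $n$.

\begin{theorem}\label{thm:cube}
Let $X$ be a standard normal variable and put $\Theta_n=\E\exp\big(\frac12\dist(X,\,n+1+2\Z)^2\big)$. Then
\[
V_n=(1+o(1))\,2^{-1/6}e^{1+3\zeta'(-1)}\,\Theta_n\,\frac{(\pi\sqrt e)^n}{n^{5/4}\,2^{n(n+1)/2}}.
\]
Numerically, $\Theta_n\approx1.193$ for odd $n$ and $\Theta_n\approx1.197$ for even $n$.
\end{theorem}

\begin{proof}
In this proof $F$, $B$, $M$, $D$, and $s_j$ all refer to $F_{n-1}$. Let $\tilde b_0,\ldots,\tilde b_n$ be the coefficients of $\tilde P=\cC_nF$. This polynomial is stable, $\tilde P(1)=1$, and $\tilde P(-1)=0$. Since $\cC_n(xF^*)(z)=\tilde P(-z)$, the recursion \eqref{eq:rec} becomes
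\begin{equation}\label{eq:split}
b_k=(1+(-1)^k\alpha_n)\,\tilde b_k .
\end{equation}
Let $\ell_0=\lfloor n/2\rfloor+1$ and $\ell_1=\lceil n/2\rceil$. Let $m_0$ and $m_1$ be the maxima of $\tilde b_k$ over even and odd $k$, respectively. In Lemma~\ref{lem:cayley} we use \eqref{eq:jac} and integrate over the variables $t(1+\alpha_n)$ and $t(1-\alpha_n)$. This gives
\begin{equation}\label{eq:Vn}
V_n=\frac{v_{n-1}}{2^{n(n+1)/2}\cdot2\ell_0\ell_1}\,\E\big[m_0^{-\ell_0}m_1^{-\ell_1}\big].
\end{equation}

Put $d=n-2k$ and $\delta=d+s_1$. Fourier inversion and \eqref{eq:circle} yield
\[
\tilde b_k=\frac1\pi\int_{-1}^1F(-ix)\big(1-(-1)^kixB(-ix)\big)e^{id\arctan x}\frac{dx}{(1+x^2)^{n/2+1}}.
\]
Assume that $|\delta|\le10$ and $M\le\varepsilon n$, where $\varepsilon>0$ is small and fixed. By \eqref{eq:outer} the range $|x|\ge\frac14$ contributes $O(e^{-cn})$. For $|x|\le\frac14$ the integrand is $e^{\psi(x)}(1+x^2)^{-n/2-1}$ with
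\[
\psi(x)=i\big(\delta-(-1)^kB(0)\big)x+\frac{s_2}2x^2+O\big(Dx^2+(1+M)|x|^3\big).
\]
The measure $\pi^{-1}(1+x^2)^{-n/2-1}dx$ on $\R$ has mass $\sqrt{2/(\pi n)}\,(1-\frac1{4n}+O(n^{-2}))$, and after normalization its variance is $1/(n-1)$. From $\re e^\psi\ge1-|\re\psi|-\frac12e^{|\re\psi|}(\im\psi)^2$ we therefore obtain
\begin{equation}\label{eq:low}
\tilde b_k\ge\sqrt{2/(\pi n)}\,\exp\big(-C(1+M)/n\big).
\end{equation}
Since $M$ is tight and $D\to0$ in probability, we also have, uniformly for $|\delta|\le10$,
\begin{equation}\label{eq:loc}
\tilde b_k=\sqrt{\frac2{\pi n}}\Big(1+\frac1n\Big(\frac{s_2-\delta^2}2-\frac14+o(1)\Big)\Big),
\end{equation}
where $o(1)$ tends to $0$ in probability.

By the Hermite--Biehler theorem the even and odd parts of $\tilde P$ are real-rooted as polynomials in $z^2$ (see \cite[Chapter~XV]{Gan}). Newton's inequalities show that the sequences $(\tilde b_{2j})$ and $(\tilde b_{2j+1})$ are unimodal. So, with probability tending to $1$, the maxima $m_0$ and $m_1$ are attained in the range covered by \eqref{eq:loc}. For even $k$ the values of $\delta$ lie in $n+s_1+4\Z$, and for odd $k$ they lie in $n+s_1+2+4\Z$. The smallest values of $|\delta|$ are thus $\Delta:=\dist(n+s_1,4\Z)$ and $2-\Delta$. Since $|\Delta-1|=\dist(s_1,n+1+2\Z)$, we get
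\begin{equation}\label{eq:mm}
\Big(\frac2{\pi n}\Big)^{(n+1)/2}m_0^{-\ell_0}m_1^{-\ell_1}=\exp\Big(\frac34-\frac{s_2}2+\frac12\dist(s_1,n+1+2\Z)^2+o(1)\Big).
\end{equation}

It remains to check uniform integrability. For $M\le\varepsilon n$ the left hand side of \eqref{eq:mm} is at most $Ce^{CM}$ by \eqref{eq:low}. In general, \eqref{eq:b} shows that the probability vector $\tilde b$ has variance $(n-s_2)/4\le n/2$. Each parity class has mass $\frac12$, so Chebyshev's inequality gives $m_0,m_1\ge c/\sqrt n$. The left hand side of \eqref{eq:mm} is therefore always at most $C^n$, which is at most $e^{CM}$ if $M>\varepsilon n$. By Lemmas~\ref{lem:M} and~\ref{lem:clt} its expectation is $e\,\Theta_n+o(1)$. Inserting this in \eqref{eq:Vn} and using $v_{n-1}\sim v_n\sqrt{n/(2\pi)}$ and \eqref{eq:vn} completes the proof.
\end{proof}

The three distributions considered so far lead to the same leading term of the logarithm. Our last result shows that this persists for a large class of densities, and that the next term depends only on the tail exponent.

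\begin{corollary}
Let $r\ge1$, and let $a_0,\ldots,a_n$ be independent with a common density $f$ that satisfies $c\,e^{-C|t|^r}\le f(t)\le Ce^{-c|t|^r}$ on $\R$. Then
\[
\log\mathbb P(P\hbox{ is stable})=-\frac{\log2}2\,n^2+\frac1{2r}\,n\log n+O(n).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cayley} and \eqref{eq:vn} the probability equals
\[
e^{O(n)}\,2^{-n^2/2}\,n^{n/r-n/2}\,\E\|b\|_r^{-(n+1)},
\]
where $\|b\|_r$ is the $\ell^r$-norm of $b$. The probability vector $b$ has variance at most $n/2$. Chebyshev's and H\"older's inequalities thus give $\|b\|_r\ge cn^{-(1-1/r)/2}$. On the other hand, \eqref{eq:split} and the previous proof show that $\max_kb_k\le C/\sqrt n$ with probability tending to $1$. On this event $\|b\|_r\le Cn^{-(1-1/r)/2}$. Hence the expectation is $e^{O(n)}n^{n/2-n/(2r)}$, as required.
\end{proof}

\end{document}
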